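\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\tA}{\tilde{\mathscr{A}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\spanF}{\langle\mathbf{F}\rangle}
\newcommand{\DCK}{\Delta_{\mathrm{CK}}}
\newcommand{\ThF}{\Theta_{\mathrm{F}}}
\newcommand{\nm}{n^*_{\mathrm{m}}}
\newcommand{\nen}{n^*_{\mathrm{e}}}
\newcommand{\Wick}[1]{{:}#1{:}}
\newcommand{\dd}{\,\mathrm{d}}
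\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The Wick map of the $\Phi^4_{4-\eps}$ model\\ via partitions of the vertex set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berglund, Klose and Tapia have shown that, for any $d<4$, BPHZ renormalisation of the
vacuum diagrams of the $\Phi^4_d$ model is described by a ``Wick map'', which sends
monomials to Bell polynomials. We prove this by exchanging two finite sums. Both the
renormalisation map and the Bell polynomial are sums over partitions of the vertex set,
and they agree partition by partition. The argument needs no multi-indices and no
symmetry factors, and it also applies to diagrams with free legs. As an application, we
bound the growth of the mass counterterms without using the BPHZ theorem.
\end{abstract}

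\leftline{\small 2020 {\it Mathematical Subject Classification.\/} 81T15, 81T18, 05A18.}

\tableofcontents

\section{Introduction}

The $\Phi^4_d$ model on the torus is a standard test case for renormalisation. One
defines its Gibbs measure with an ultraviolet cut-off $N$, and adds counterterms to the
energy so that the cut-off can be removed. Wick ordering suffices for $d=2$. For $d=3$,
further mass and energy counterterms are needed. If the covariance is deformed to imitate
a dimension $3<d<4$, their number remains finite, but it is unbounded as $d$ tends to $4$.

In perturbation theory, the counterterms are produced one Feynman diagram at a time by
the BPHZ procedure \cite{BP,Hepp,Zim}, whose algebraic form is due to Connes and Kreimer
\cite{CK}; see also \cite{Hairer}. Berglund and Klose \cite{BK} observed for $d=3$ that,
once all diagrams of a given order are added up, the procedure becomes an operation on
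polynomials in two variables. Berglund, Klose and Tapia \cite[Theorem~2.5]{BKT} extended
this to all $d<4$; see also the lecture notes \cite{Ber}. Their proof lifts the
polynomials to a free Hopf algebra, computes a coproduct of multi-indices, and returns to
diagrams through a theorem of Bruned and Hou \cite{BH}. More recently, Bruned, Laubie and
Minguella \cite{BLM} obtained the renormalised potential of a large class of theories
without multi-indices, using the Polchinski equation and a duality formula for decorated
graphs.

The principle that subtracting subdivergences amounts to changing the interaction is
classical. It goes back to \cite{BP,Hepp}, where the subtractions are organised by
partitions of the vertex set. It is explained in \cite[Chapter~5]{Collins}, and Vasil'ev
\cite{Vas} proved a general version by functional methods. Hopf-algebraic versions, for
sums of graphs weighted by symmetry factors, are found in \cite{vS,Bor}.

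In this work, we show that the partitions of Bogoliubov, Parasiuk and Hepp give the
theorem of \cite{BKT} directly, provided that vertices and legs keep their labels. Every
pairing of legs then has weight one. A divergent proper subdiagram has exactly two legs
pointing outwards, so that it can be cut out and replaced by a quadratic vertex. This
operation is a bijection, and the commutative diagram of \cite{BKT} follows in a few
lines.

Section~\ref{sec:results} fixes the notation and states the theorem.
Section~\ref{sec:wick} defines the Wick map, and Section~\ref{sec:commute} proves all the
algebraic assertions. Section~\ref{sec:growth} concerns only the growth of the
counterterms in $N$. For this point \cite{BKT} relies on the BPHZ theorem, which we
replace by a short induction.

\section{Main result}
\label{sec:results}

\subsection{The $\Phi^4_d$ model}

Fix $d<4$ and put $\eps=4-d$. Let $\phi$ be a centred Gaussian field on a torus of unit
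volume, with a smooth covariance $G_N(x-y)$. We set
\[
 X=\int\Wick{\phi(x)^4}\dd x\;,\qquad Y=\int\Wick{\phi(x)^2}\dd x\;.
\]
The object of interest is $\log\E[\e^{-\alpha X-\beta Y-\gamma}]$, where $\beta$ and
$\gamma$ are the mass and energy counterterms. All series in $\alpha$ are formal.

The algebraic statements hold for every choice of $G_N$. For the growth rates, which only
arise when $3\le d<4$, we work on $\T^3$ with
\begin{equation}
\label{eq:G}
 G_N(x)=\sum_{k\in\Z^3}\frac{\chi(\lambda_k/N^2)}{\lambda_k}\,\e^{2\pi\mathrm{i}k\cdot x}\;,
 \qquad \lambda_k=\bigl(m^2+4\pi^2|k|^2\bigr)^{3/d}\;.
\end{equation}
Here $m>0$, and $\chi$ is smooth, non-increasing, equal to $1$ near $0$ and to $0$ on
$[1,\infty)$. The number of modes with $\lambda_k\le N^2$ is of order $N^d$, as for the
Laplacian in dimension $d$. Remark~\ref{rem:rate} explains this normalisation.

\subsection{Feynman diagrams}

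A \emph{diagram} $\Gamma=(\mathscr V,\mathscr E)$ is a finite connected multigraph without
self-loops, taken up to isomorphism. We write $\spanF$ for the linear span of the
diagrams, and $\unit$ for the diagram with a single vertex. The valuation and the degree
are
\[
 \Pi_N(\Gamma)=\int\prod_{e\in\mathscr E}G_N(x_{e_+}-x_{e_-})\dd x\;,\qquad
 \deg\Gamma=d(|\mathscr V|-1)-(d-2)|\mathscr E|\;.
\]
A diagram $\Gamma\ne\unit$ is \emph{divergent} if $\deg\Gamma\le0$.

To the monomial $X^jY^k$ we associate $j$ vertices with four legs and $k$ vertices with
two legs. All vertices and legs are labelled. A \emph{matching} $\omega$ is a set of
disjoint pairs of legs, none of which joins a vertex to itself. Unpaired legs are called
\emph{free}. The pairs form the edges of a multigraph $\Gamma_\omega$, and we call
$\omega$ connected if $\Gamma_\omega$ is. Define linear maps $\sP_\ell:\R[X,Y]\to\spanF$
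by $\sP_\ell(1)=0$ and
\[
 \sP_\ell(X^jY^k)=\sum_{\substack{\omega\text{ connected matching of }X^jY^k\\
 \text{with $\ell$ free legs}}}\Gamma_\omega\;.
\]
We abbreviate $\sP=\sP_0$. Wick's theorem and the linked-cluster theorem
\cite[Chapter~7]{PT} express joint cumulants of Wick powers as sums over connected
matchings without free legs. In particular,
$\log\E[\e^{-\alpha X-\beta Y}]=\Pi_N\sP(\e^{-\alpha X-\beta Y})$.

\subsection{BPHZ renormalisation}

The Connes--Kreimer coproduct extracts families of disjoint divergent subdiagrams, and
contracts each of them to a vertex. As in \cite{BKT}, self-loops are excluded because of
Wick ordering. The extracted subdiagrams are therefore induced subgraphs, and are
determined by their vertex sets.

For a partition $\pi$ of $\mathscr V$, let $\Gamma[B]$ be the subgraph induced by a block
$B$, and let $\Gamma/\pi$ be obtained by contracting each $\Gamma[B]$ to a vertex. Call
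$\pi$ \emph{admissible} if it has at least two blocks, and every $\Gamma[B]$ is either
$\unit$ or a divergent diagram. In the free commutative algebra generated by diagrams,
with unit $\unit$, the coproduct of $\Gamma\ne\unit$ reads
\[
 \DCK(\Gamma)=\Gamma\otimes\unit+\sum_{\pi\text{ admissible}}
 \Bigl(\prod_{B\in\pi}\Gamma[B]\Bigr)\otimes\Gamma/\pi\;,
\]
and $\DCK(\unit)=\unit\otimes\unit$. The \emph{twisted antipode} $\tA$ is multiplicative,
fixes $\unit$, vanishes on diagrams of positive degree, and is given on divergent diagrams
by the recursion
\[
 \tA(\Gamma)=-\sum_{\pi\text{ admissible}}
 \Bigl(\prod_{B\in\pi}\tA(\Gamma[B])\Bigr)\cdot\Gamma/\pi\;.
\]
Extend $\Pi_N$ multiplicatively, and write $g=\Pi_N\tA$ and $M=(g\otimes\id)\DCK$. The
BPHZ valuation is $\Pi_N^{\mathrm{BPHZ}}=\Pi_NM$. Since $g$ vanishes on diagrams of
positive degree, we have
\begin{equation}
\label{eq:M}
 M\Gamma=\sum_{\pi}\Bigl(\prod_{B\in\pi}g(\Gamma[B])\Bigr)\,\Gamma/\pi\;,
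\end{equation}
where $\pi$ now runs over all partitions whose blocks induce connected subgraphs,
including the one-block partition. Applying $\Pi_N$ to the recursion for $\tA$ gives
\begin{equation}
\label{eq:BPHZ}
 \Pi_NM\Gamma=0\qquad\text{if $\Gamma$ is divergent.}
\end{equation}

\subsection{Main result}

Let $\nm(d)=\lfloor2/\eps\rfloor$ and $\nen(d)=\lfloor d/\eps\rfloor$. For $n\ge2$, set
\begin{equation}
\label{eq:sigma}
 \sigma_n(N)=-\Pi_N\tA\sP_2(X^n)\;.
\end{equation}
Define the linear map $\ThF:\spanF\to\spanF$ by $\ThF(\Gamma)=-g(\Gamma)\unit$ if four
edges meet at every vertex of $\Gamma$, and by $\ThF(\Gamma)=0$ otherwise.

\begin{theorem}[{Main result, cf.\ \cite[Theorem~2.5]{BKT}}]
\label{thm:main}
Let $d<4$, and let $\W:\R[X]\to\R[X,Y]$ be the linear map given by $\W(1)=1$ and
\[
 \W(X^n)=B_n\bigl(X,-\sigma_2(N)Y,\dots,-\sigma_n(N)Y\bigr)\;,
\]
where $B_n$ is the $n$th complete Bell polynomial.
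\begin{enumerate}[label=\textup{(\roman*)}]
\item The following diagram commutes:
\[
\begin{tikzcd}[column sep=large,row sep=large]
 \R[X]\arrow[r,"\sP"]\arrow[d,"\W"'] &
 \spanF\arrow[d,"(\Pi_N\tA\otimes\id)\DCK+\ThF"]\\
 \R[X,Y]\arrow[r,"\sP"] & \spanF
\end{tikzcd}
\]
\item The diagrams in \eqref{eq:sigma} have degree $\eps n-2$. They are divergent for
$n\le\nm(d)$, while $\sigma_n=0$ for $n>\nm(d)$. One has
\[
 \W(\e^{-\alpha X})=\e^{-\alpha X-\beta Y}\;,\qquad
 \beta=\sum_{n=2}^{\nm(d)}\frac{(-\alpha)^n}{n!}\sigma_n(N)\;.
\]
\item The energy counterterm $\gamma:=\Pi_N\ThF\sP(\e^{-\alpha X})$ satisfies
\[
 \gamma=-\Pi_N\tA\sP(\e^{-\alpha X})
 =-\sum_{n=2}^{\nen(d)}\frac{(-\alpha)^n}{n!}\Pi_N\tA\sP(X^n)\;.
\]
\item For the covariance \eqref{eq:G} and $2\le n\le\nm(d)$, one has
$\sigma_n(N)=O(N^{2-(4-d)n})$ as $N\to\infty$, where $N^0$ is read as $\log N$.
\end{enumerate}
\end{theorem}

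Applying $\Pi_N$ to (i), and using (ii) and (iii), we obtain
\[
 \log\E\bigl[\e^{-\alpha X-\beta Y-\gamma}\bigr]
 =\Pi_N^{\mathrm{BPHZ}}\sP(\e^{-\alpha X})\;.
\]

\begin{remark}
The constants \eqref{eq:sigma} are those of \cite[Remark~2.8]{BKT}, where they are written
$-\Pi_N\tA\sP_{\mathrm M}(\mathscr Y_n)$. Indeed, the two free legs can be chosen at the
same vertex in $6n$ ways, and at different vertices in $8n(n-1)$ ways. These are the
coefficients of $\mathscr Y_n=6n\,z_2z_4^{n-1}+8n(n-1)\,z_3^2z_4^{n-2}$, whose first term
is absent for $n=2$ as it admits no matching. By the orbit-stabiliser theorem,
$\sP_{\mathrm M}$ is the sum over connected matchings of the remaining legs.
\end{remark}

\begin{remark}
\label{rem:rate}
In \cite{BKT} the rate is written $\sigma_n\sim N^{2-(4-d)n}$, and comes from power
counting. Two points about our reading of it should be noted.

First, (iv) is an upper bound. It is attained for $n=2$, because
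\[
 \sigma_2=96\sum_{k_1+k_2+k_3=0}\hat G_N(k_1)\hat G_N(k_2)\hat G_N(k_3)
\]
has non-negative terms, and those with all $|k_i|$ of order $R\ll N^{d/3}$ contribute an
amount of order $R^{6-18/d}$. For $n\ge3$ we do not exclude a cancellation of the leading
terms, and \cite{BKT} contains no argument excluding it either.

Second, the rate depends on the normalisation of $G_N$. The covariance indicated in
\cite[Section~2.2]{BKT} is $(m^2-\Delta)^{-(7-d)/4}$, restricted to $|k|\le N$. Parts
(i)--(iii) apply to it. However, for $3<d<4$ the above sum is then of order
$N^{3(d-3)/2}$ rather than $N^{2d-6}$. The choice \eqref{eq:G} is made so that $\deg$
gives the correct exponent.
\end{remark}

\subsection{Structure of the proof}

We write $\W(X^n)$ as a sum over partitions in Section~\ref{sec:wick}, and compare it with
\eqref{eq:M} in Proposition~\ref{prop:main}. Parts (i)--(iii) follow from the case of no
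free legs. The case of two free legs provides the boundary condition used for (iv).

\section{The Wick map}
\label{sec:wick}

Put $w_1=X$, and $w_p=-\sigma_pY$ for $p\ge2$. By the definition of the Bell polynomials,
\begin{equation}
\label{eq:W}
 \W(X^n)=\sum_{\pi}\prod_{B\in\pi}w_{|B|}\;,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. The coefficient of $t^n/n!$ in
$(\sum_pw_pt^p/p!)^k$ is the same sum taken over ordered partitions into $k$ blocks.
Dividing by $k!$ and summing over $k$ gives the usual exponential formula
\begin{equation}
\label{eq:exp}
 \W(\e^{tX})=\exp\Bigl\{tX-Y\sum_{p\ge2}\sigma_p\frac{t^p}{p!}\Bigr\}\;.
\end{equation}

\section{Commutative diagram}
\label{sec:commute}

\subsection{Subdivergences}

\begin{lemma}
\label{lem:degree}
Let $\omega$ be a connected matching of $X^p$ with $\ell$ free legs, where $p\ge2$. Then
\begin{equation}
\label{eq:degree}
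 \deg\Gamma_\omega=\eps p-d+\tfrac12(d-2)\ell\;,
\end{equation}
and $\Gamma_\omega$ can only be divergent if $\ell\in\{0,2\}$.
\end{lemma}

\begin{proof}
The number of edges is $E=2p-\ell/2$. This shows that $\ell$ is even, and gives
\eqref{eq:degree}. By connectedness $L=E-p+1\ge0$, and $\deg\Gamma_\omega=2E-dL$. If
$L=0$, this is positive. Otherwise it is strictly larger than $2E-4L=\ell-4$.
\end{proof}

\subsection{Cutting and gluing}

\begin{proposition}
\label{prop:main}
For all $n\ge1$ and $\ell\ge0$,
\begin{equation}
\label{eq:main}
 M\sP_\ell(X^n)=\sP_\ell\W(X^n)+1_{\{\ell=0\}}\,g\bigl(\sP(X^n)\bigr)\unit\;.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:M}, the left-hand side is a sum over pairs $(\omega,\pi)$. Here $\omega$ is a
connected matching of $X^n$ with $\ell$ free legs, and $\pi$ is a partition of
$\{1,\dots,n\}$ such that the restriction $\omega_B$ of $\omega$ to each block $B$ is
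connected. Call $B$ \emph{large} if $|B|\ge2$, and call the free legs of $\omega_B$ the
\emph{outer legs} of $B$.

By Lemma~\ref{lem:degree}, a pair contributes only if each large block has zero or two
outer legs. As $\omega$ is connected, a block without outer legs occurs exactly when
$\ell=0$ and $\pi$ has a single block. These pairs give the last term of \eqref{eq:main}.
It remains to sum over the pairs in which every large block has two outer legs.

Fix $\pi$, with $j$ singletons and $k$ large blocks. Regard each large block as a vertex
of type $Y$, whose legs are its two outer legs in the order of their labels. Then $\omega$
splits into
\begin{itemize}
\item a connected matching $\omega_B$ of $X^{|B|}$ with two free legs, for each large
block $B$;
\item the set $\omega'$ of pairs joining different blocks, which is a connected matching
of $X^jY^k$ with $\ell$ free legs.
\end{itemize}
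Conversely, arbitrary data of this kind can be glued to a matching $\omega$ of $X^n$ with
$\ell$ free legs. It is connected because $\omega'$ and the $\omega_B$ are. Its
restriction to $B$ is $\omega_B$, because $\omega'$ never joins a vertex to itself. The
splitting is thus a bijection.

Since $\Gamma_\omega[B]=\Gamma_{\omega_B}$ and $\Gamma_\omega/\pi=\Gamma_{\omega'}$, the
sum over $\omega$ factorises, and equals
\[
 \Bigl(\prod_{B\text{ large}}g\bigl(\sP_2(X^{|B|})\bigr)\Bigr)\sP_\ell(X^jY^k)
 =\sP_\ell\Bigl(\prod_{B\in\pi}w_{|B|}\Bigr)\;.
\]
By \eqref{eq:W}, summing over $\pi$ yields $\sP_\ell\W(X^n)$.
\end{proof}

\begin{example}
Let $d\ge3$. Denote by $D$ and $S$ the diagrams with two vertices joined by two and three
edges, and by $T$ the triangle with one edge tripled. Then $\sigma_2=96s$, where
$s=\Pi_N(S)$, and
\[
 \W(X^4)=X^4-6\sigma_2X^2Y+3\sigma_2^2Y^2-4\sigma_3XY-\sigma_4Y\;.
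\]
Since $\sP(X^2Y)=192\,T$, $\sP(Y^2)=2D$ and $\sP(XY)=\sP(Y)=0$, we find
$\sP\W(X^4)=\sP(X^4)+2^{11}3^3(s^2D-2sT)$. This agrees with \cite[Example~4.6]{BKT}.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}, parts (i)--(iii)}

By the definition of $\ThF$, we have $\ThF\sP(X^n)=-g(\sP(X^n))\unit$. Adding this to
\eqref{eq:main} with $\ell=0$ proves (i) on $X^n$ for $n\ge1$. On constants, both sides
vanish.

By \eqref{eq:degree}, the diagrams in $\sP_2(X^n)$ have degree $\eps n-2$, which is
positive exactly when $n>\nm(d)$. In that case $\sigma_n=0$, and \eqref{eq:exp} with
$t=-\alpha$ gives (ii).

Finally, $\Pi_N(\unit)=1$ implies $\Pi_N\ThF\sP(X^n)=-\Pi_N\tA\sP(X^n)$. This vanishes for
$n\le1$, since $\sP(1)=\sP(X)=0$. It also vanishes for $n>\nen(d)$, since the degree
$\eps n-d$ is then positive. This proves (iii). \qed

\subsection{Subdivergences of degree at most $-1$}

For such subdivergences, the coproduct of \cite{Hairer} contains further Taylor terms, in
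which the extracted subdiagram carries a monomial and the contracted one carries
derivatives. They do not affect $M$, for the reason given in \cite[Section~5.4]{BKT}. By
Lemma~\ref{lem:degree}, divergent proper subdiagrams have degree $\eps p-2>-2$, so only
monomials of degree one occur. Call a decorated diagram odd if the total order of its
monomials and derivatives is odd. Its valuation then vanishes, by the reflection
$x\mapsto-x$. The coproduct preserves total parity, so each product in the twisted
antipode of an odd diagram has an odd factor. Hence $g$ vanishes on all the additional
extracted terms.

\section{Growth of the mass counterterms}
\label{sec:growth}

We prove (iv) by the method of Polchinski \cite{Pol}, with the inductive scheme of
\cite{KKS}. Position-space arguments of this kind appear in \cite{DGR,BLM}.

Let $3\le d<4$, $\theta=d/3\ge1$ and $\mu_0=m^{1/\theta}$, so that $G_{\mu_0}=0$. The
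constants implicit in $\lesssim$ do not depend on $N$, nor on the scale
$\mu\in[\mu_0,N]$. For a measure $v$ on $(\T^3)^\ell$ and a function $f$ on $\T^3$, put
\begin{align*}
 \|v\|_\mu&=\int\bigl(1+\mu^\theta\diam\{x_1,\dots,x_\ell\}\bigr)^2\,|v|(\mathrm{d}x)\;,\\
 \|f\|_{\mu,j}&=\max_{i\le j}\,\mu^{-i\theta}
 \int\bigl(1+\mu^\theta|x|\bigr)^2|\nabla^if(x)|\dd x\;,
\end{align*}
where $|x|$ is the distance to $0$ in the torus.

\subsection{The flow equation}

The kernel $C_\mu=\mu\partial_\mu G_\mu$ has Fourier coefficients
$\mu^{-2}F_\mu(k/\mu^\theta)$, where
$F_\mu(\xi)=-2\chi'\bigl((m^2\mu^{-2\theta}+4\pi^2|\xi|^2)^{1/\theta}\bigr)$. The $F_\mu$
are supported in the unit ball. Each of their derivatives is bounded uniformly in $\mu$,
because $\chi'$ vanishes near $0$. Poisson summation gives
$C_\mu(x)=\mu^{d-2}\sum_{y\in\Z^3}\check F_\mu(\mu^\theta(x+y))$, whence
\begin{equation}
\label{eq:C}
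 \sup|C_\mu|\lesssim\mu^{d-2}\;,\qquad\|C_\mu\|_{\mu,4}\lesssim\mu^{-2}\;.
\end{equation}

Let $\phi_\mu$ be a centred Gaussian field with covariance $G_N-G_\mu$. Keep the Wick
ordering in $X$ and $Y$ relative to $G_N$, and define for smooth $\psi$
\[
 V_\mu(\psi)=\log\E\bigl[\e^{-(\alpha X+\beta Y)(\psi+\phi_\mu)}\bigr]
 =\sum_{p\ge1}\frac{(-\alpha)^p}{p!}\sum_{\ell\ge0}
 \int\psi(x_1)\cdots\psi(x_\ell)\,v_{p,\ell}(\mathrm{d}x)\;.
\]
Each $v_{p,\ell}$ is a symmetric, translation-invariant measure depending on $\mu$. It is
a finite sum over connected graphs, and vanishes unless $\ell$ is even and $\ell\le2p+2$.
Let $u_p$ be the image of $v_{p,2}$ under $(x_1,x_2)\mapsto x_1-x_2$. This is an even
measure, whose total mass we denote by $a_p(\mu)$.

The heat equation satisfied by $\e^{V_\mu}$ is equivalent to Polchinski's equation
\[
 -\mu\partial_\mu V_\mu=\frac12\iint C_\mu(x-y)
 \Bigl[\frac{\delta^2V_\mu}{\delta\psi(x)\delta\psi(y)}
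 +\frac{\delta V_\mu}{\delta\psi(x)}\frac{\delta V_\mu}{\delta\psi(y)}\Bigr]\dd x\dd y\;.
\]
Up to symmetrisation and constant factors, $\mu\partial_\mu v_{p,\ell}$ is thus a sum of
two kinds of terms. In the \emph{loop term}, $C_\mu$ joins two arguments of
$v_{p,\ell+2}$. In a \emph{tree term}, it joins one argument of $v_{p_1,\ell_1}$ to one of
$v_{p_2,\ell_2}$, where $p_1+p_2=p$ and $\ell_1+\ell_2=\ell+2$. The joined arguments are
integrated out.

At $\mu=N$ we have $V_N=-\alpha X-\beta Y$. So $v_{1,4}$ is the uniform probability
measure on the diagonal, the other $v_{p,\ell}$ with $\ell\ge4$ vanish, and each $u_p$ is
concentrated at $0$. Moreover, $a_p(N)=-\sigma_p$ for $p\ge2$.

At $\mu=\mu_0$, take $\psi$ constant and use
$\Wick{(\psi+\phi)^r}=\sum_j\binom rj\psi^j\,\Wick{\phi^{r-j}}$. The factors $\psi$ play
the role of free legs, so that the linked-cluster theorem and (ii) give
$a_p(\mu_0)=\Pi_N\sP_2\W(X^p)$. By Proposition~\ref{prop:main} and \eqref{eq:BPHZ},
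\begin{equation}
\label{eq:boundary}
 a_p(\mu_0)=\Pi_NM\sP_2(X^p)=0\qquad\text{for $1\le p\le\nm(d)$.}
\end{equation}
For $p=1$, this holds because $\sP_2(X)=0$.

\subsection{Proof of Theorem~\ref{thm:main}, part (iv)}

Let $\delta(p,\ell)=d-\frac12(d-2)\ell-\eps p$ be the negative of the degree
\eqref{eq:degree}. We claim that for $p\le\nm(d)$ and even $\ell\ge2$,
\begin{equation}
\label{eq:claim}
 \|\mu\partial_\mu v_{p,\ell}\|_\mu\lesssim\mu^{\delta(p,\ell)}\;.
\end{equation}
We first record what \eqref{eq:claim} implies for a given pair $(p,\ell)$.

If $\ell\ge4$, it implies
\begin{equation}
\label{eq:four}
 \|v_{p,\ell}\|_\mu\lesssim\mu^{\delta(p,\ell)}\;.
\end{equation}
Indeed, $v_{1,4}$ does not depend on $\mu$, and $\delta(1,4)=0$. For $p\ge2$ we have
$\delta(p,\ell)\le\eps(1-p)<0$. We then integrate \eqref{eq:claim} down from $N$, using
that $\|\cdot\|_\mu$ increases with $\mu$.

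If $\ell=2$, then $\delta(p,2)=2-\eps p$. We integrate the total mass up from $\mu_0$,
using \eqref{eq:boundary}, and the second moment down from $N$, using $\theta\ge1$. This
gives
\begin{equation}
\label{eq:two}
 |a_p(\mu)|\lesssim\int_{\mu_0}^\mu\nu^{1-\eps p}\dd\nu\;,\qquad
 \int|x|^2\,|u_p|(\mathrm{d}x)\lesssim\mu^{2-\eps p-2\theta}\;.
\end{equation}
Since $u_p$ is even, any smooth $f$ satisfies
\[
 u_p*f=a_pf+\frac12\int\bigl[f(\cdot+x)+f(\cdot-x)-2f\bigr]\,u_p(\mathrm{d}x)\;.
\]
The norm $\|\cdot\|_{\mu,j}$ of the bracket is
$\lesssim\mu^{2\theta}|x|^2\|f\|_{\mu,j+2}$. This follows from Taylor's formula if
$\mu^\theta|x|\le1$, and from
$\|f(\cdot\pm x)\|_{\mu,j}\le(1+\mu^\theta|x|)^2\|f\|_{\mu,j}$ otherwise. If $p<\nm(d)$,
then $\eps p<2$, and \eqref{eq:two} yields
\begin{equation}
\label{eq:conv}
 \|u_p*f\|_{\mu,j}\lesssim\mu^{\delta(p,2)}\|f\|_{\mu,j+2}\;.
\end{equation}

We now prove \eqref{eq:claim} by induction upwards in $p$ and, for fixed $p$, downwards in
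$\ell$. It is trivial for $\ell>2p+2$. By \eqref{eq:C} and \eqref{eq:four}, the loop term
has norm $\lesssim\mu^{d-2+\delta(p,\ell+2)}=\mu^{\delta(p,\ell)}$.

In a tree term we have $p_1,p_2<p$. Let $f$ be the convolution of $C_\mu$ with those
$u_{p_i}$ for which $\ell_i=2$. The term consists of a line $f$, at whose ends the
measures with $\ell_i\ge4$ are attached. By translation invariance and the triangle
inequality for diameters, its norm is at most
\[
 \|f\|_{\mu,0}\prod_{i:\,\ell_i\ge4}\|v_{p_i,\ell_i}\|_\mu
 \lesssim\mu^{-2+\delta(p_1,\ell_1)+\delta(p_2,\ell_2)}=\mu^{\delta(p,\ell)}\;.
\]
Here we have used \eqref{eq:C}, \eqref{eq:four}, and \eqref{eq:conv} at most twice. This
proves \eqref{eq:claim}.

Finally, the first bound in \eqref{eq:two} at $\mu=N$ reads
$|\sigma_p(N)|\lesssim\int_{\mu_0}^N\nu^{1-\eps p}\dd\nu$, which is (iv). \qed

\end{document}
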